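# Sharp Laws for the Decoherence of Spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

Whelan found that hot short-wavelength modes of a scalar model of gravity suppress interference between long-wavelength histories at least as a power of the inverse temperature $\beta$. We determine the true size of the suppression, without expanding in the amplitude of the histories. For his quadratic action and smooth histories, the modulus of the influence functional is ultraviolet finite, and at every nonzero temperature it is exponentially small in the volume of a periodically repeated pair. As $\beta\to0$ its logarithm is asymptotic to $-c\beta^{-3/2}$, where $c$ is an explicit integral over light rays. For general metrics which scatter light differently, the power becomes $\beta^{-3}$. We also find the decoherence functional for spacetime averages of a conformally flat metric, with every self-interaction retained, in the joint limit of weak coupling and high temperature. Its decay away from the diagonal has the same exponent $3/2$.

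## I. Introduction

A quantum state of the gravitational field assigns amplitudes to many geometries. These can be treated as alternatives with probabilities only when the interference between them is negligible [1]. Unobserved matter can remove this interference [2,3], and one may ask how well gravity does so with its own short wavelengths as the environment.

Whelan [4] studied this question in a scalar model derived from the Nordström-Einstein-Fokker (NEF) theory of conformally flat metrics. With the short-wavelength modes at inverse temperature $\beta$, he estimated the influence functional [5] between two long-wavelength histories as

$$|e^{iW}|\lesssim(1+E^2)^{-1/4},\qquad E^2\propto\beta^{-2}.\tag{1.1}$$

The estimate needs small amplitudes and high temperature, and it discards an ultraviolet divergent term. The cubic interaction among the short modes is controlled only order by order.

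Later work has reached more realistic models, with different restrictions. Homogeneous cosmologies can be treated at finite amplitude, since their modes decouple [6]. Inhomogeneous metrics in a thermal environment have been treated to second order in the metric perturbation [7–10]. Decoherence by gravitational self-interaction during inflation has been computed at leading order in the cubic couplings [11,12]. We know of no earlier determination of the high-temperature behavior for two inhomogeneous geometries of finite amplitude. That is the main purpose of this paper.

Sections II and III define the models and the decoherence exponent $\Gamma=-\ln|e^{iW}|$.

Section IV writes $\Gamma$ exactly as a sum of nonnegative terms. This removes the divergence in (1.1) and the restriction to high temperature.

Section V derives the two main laws. For conformally flat histories,

$$\Gamma\sim\frac{\beta^{-3/2}}{96\pi^2}\int_{\text{light rays}}\left|\int(V-V')\,dt\right|^{3/2},$$

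where $V$ and $V'$ are potentials fixed by the histories. By comparison, (1.1) gives only $\Gamma\gtrsim\frac12\ln\beta^{-1}$. For general metrics which scatter light differently, $\Gamma$ is of order $\beta^{-3}$. We find its coefficient under a nonperiodicity condition on the rays.

Section VI turns to coarse grainings by field averages, and computes their decoherence functional from the untruncated NEF action.

Appendix A lists the notation. Appendices B and C contain the technical estimates.

## II. Scalar models of the gravitational environment

We set $\hbar=c=1$ and $\Box=-\partial_t^2+\nabla^2$. Space is a periodic cube of side $L$, and $0\le t\le T$. Let $P$ project onto wave vectors with $|\mathbf k|>k_c>0$. The environment is a real field $\phi=P\phi$, whose quadratic action is

$$S_2=\frac12\int d^4x\left(\mu\dot\phi^2-b^{ij}\partial_i\phi\,\partial_j\phi-v\phi^2\right).\tag{2.1}$$

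The history of the system determines the smooth real coefficients, with $\mu$ and $b^{ij}$ positive. Two cases are of interest.

### A. Conformally flat metrics

The action of Ref. [4] is

$$S=-\frac12\int d^4x\,(1-\lambda\varphi)\,\partial_a\varphi\,\partial^a\varphi,\tag{2.2}$$

where $\lambda$ is the quantity written there as $(2\pi)^{3/2}\ell$. Put $\varphi=\Phi+\phi$ with $P\Phi=0$. After an integration by parts, the terms quadratic in $\phi$ have the form (2.1) with

$$\mu=1-\lambda\Phi,\qquad b^{ij}=\mu\delta^{ij},\qquad v=-\Box\mu .\tag{2.3}$$

Our only restriction on the amplitude of $\Phi$ is $\mu>0$. The terms linear in $\phi$ vanish if $\Phi$ has no wave numbers above $k_c/2$; otherwise they are covered by Sec. IV B. The term cubic in $\phi$ is omitted in Secs. III–V.

Whenever $b^{ij}=\mu\delta^{ij}$, the substitution $\chi=\sqrt\mu\,\phi$ turns the unprojected field equation into

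$$(-\Box+V)\chi=0,\qquad V=\frac{\Box\sqrt\mu}{\sqrt\mu}+\frac v\mu .\tag{2.4}$$

For (2.3) this gives

$$V=-\frac{\Box\mu^{3/2}}{3\mu^{3/2}}.\tag{2.5}$$

The NEF theory itself is of the same type. Its metric is $\Omega^2\eta_{ab}$ and its action is proportional to $-\frac12\int\partial_a\Omega\,\partial^a\Omega$. If the field variable is $\Omega^\nu-1$, a variation takes the form $\delta\Omega=\chi+(1-\nu)\chi^2/2\Omega+\cdots$. Hence

$$V=(\nu-1)\frac{\Box\Omega}{\Omega}=\frac{1-\nu}{6}\,\Omega^2R,$$

where $R$ is the scalar curvature.

### B. General metrics

To give the system tensor degrees of freedom, let it be any smooth metric $\bar g=-\alpha^2dt^2+\gamma_{ij}dx^idx^j$. Take the full metric to be $(1+\lambda\phi/2)^2\bar g$, with $\lambda^2=16\pi\ell_p^2/3$ and $\ell_p$ the Planck length.

The Einstein-Hilbert action, with the overall sign used in Ref. [4], is then a polynomial of degree two in $\phi$. Its quadratic part is (2.1) with

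$$\mu=\sqrt\gamma/\alpha,\qquad b^{ij}=\alpha\sqrt\gamma\,\gamma^{ij},\qquad v=\alpha\sqrt\gamma\,\bar R/6 .\tag{2.6}$$

## III. Tracing over the short modes

We compare two histories, marking the second with a prime. We assume throughout that:

1. near $t=0$ both have the flat coefficients $\mu=1$, $b^{ij}=\delta^{ij}$, $v=0$;
2. near $t=T$ they coincide.

The first condition makes the free thermal state an appropriate initial state. The second is a smooth version of the final delta function in the decoherence functional. Together they eliminate the boundary terms from the integrations by parts above.

Let $\omega=(-\nabla^2)^{1/2}$ on $\mathfrak h=PL^2$, let $\pi$ be the momentum conjugate to $\phi$, and put

$$z=(\omega^{1/2}\phi+i\omega^{-1/2}\pi)/\sqrt2 .$$

Evolve classically from $0$ to $T$ in the first history, and back in the second. The resulting map on $(z,\bar z)$ is

$$\mathcal S=\begin{pmatrix}p&q\\ \bar q&\bar p\end{pmatrix}.\tag{3.1}$$

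A bar denotes complex conjugation in position space, a star the adjoint, and $p^{\rm tr}=\bar p^{\,*}$. Since the map is symplectic,

$$pp^*-qq^*=1=p^*p-q^{\rm tr}\bar q,\qquad pq^{\rm tr}=qp^{\rm tr},\qquad p^*q=q^{\rm tr}\bar p.\tag{3.2}$$

In particular $p$ is invertible.

We say that an operator has order $m$ if it maps each Sobolev space $H^s$ boundedly into $H^{s-m}$. It is smoothing if it has every order. Appendix B shows that $q$ is smoothing.

Shale's theorem [13,14] states that if $q$ is Hilbert-Schmidt, there is a unitary $U$ on Fock space, unique up to a phase, such that

$$U^\dagger\hat zU=p\hat z+q\hat z^\dagger,\qquad|\langle0|U|0\rangle|=\det(1+q^*q)^{-1/4}.\tag{3.3}$$

The influence functional of the quadratic action, and its exponent, are

$$e^{iW}=\operatorname{Tr}(\rho_\beta U),\qquad\Gamma=-\ln|e^{iW}|.\tag{3.4}$$

Here $\rho_\beta$ is the free thermal state, with occupation numbers $n=(e^{\beta\omega}-1)^{-1}$. The choice of phase does not affect $\Gamma$.

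## IV. The quadratic action at any temperature

On $\mathfrak h\oplus\mathfrak h$, with $n$ acting on both summands, define

$$Y=\begin{pmatrix}(p^*)^{-1}&q\bar p^{-1}\\-\bar p^{-1}\bar q&\bar p^{-1}\end{pmatrix},\qquad B=(1+n)^{1/2}(1-Y)\,n^{1/2}.\tag{4.1}$$

We will show that

$$|e^{iW}|=\det(1+q^*q)^{-1/4}\det(1+B^*B)^{-1/4}.\tag{4.2}$$

Determinant formulas for Gaussian traces are well known [14–17]. The point of this form is that every eigenvalue contributes with the same sign.

### A. Evaluating the trace

The matrix $Y$ is unitary. Indeed, $\mathcal S(z_1,z_2)=(z_3,z_4)$ is equivalent to $Y(z_1,z_4)=(z_3,z_2)$. By (3.2),

$$\|z_1\|^2-\|z_2\|^2=\|z_3\|^2-\|z_4\|^2,$$

so $Y$ preserves norms. It is onto because $p$ is invertible.

The trace-class operator $A=n^{1/2}(1-Y)n^{1/2}$ therefore satisfies

$$A+A^*=n^{1/2}(1-Y)^*(1-Y)\,n^{1/2}\ge0,\qquad B^*B=A^*A+A+A^*.\tag{4.3}$$

Let $|z\rangle=e^{z\cdot\hat z^\dagger}|0\rangle$, where the dot is the bilinear pairing. By (3.3), the kernel $K=\langle z|U|z'\rangle$ obeys

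$$\partial_{\bar z}K=(pz'+q\,\partial_{z'})K,\qquad\bar zK=(\bar qz'+\bar p\,\partial_{z'})K .$$

Using $p-q\bar p^{-1}\bar q=(p^*)^{-1}$, the solution is

$$K=\langle0|U|0\rangle\exp\left[\tfrac12(\bar z,z')\cdot Y(z',\bar z)\right].$$

The thermal state is the average of $e^{-\|z\|^2}|z\rangle\langle z|$ over $z=n^{1/2}(x_1+ix_2)/\sqrt2$, with $x_1,x_2$ standard real Gaussian vectors. Thus $e^{iW}/\langle0|U|0\rangle$ is the average of

$$\exp\left[-\tfrac12(\bar z,z)\cdot(1-Y)(z,\bar z)\right].$$

In the variables $(x_1,x_2)$, the matrix of this quadratic form is symmetric by (3.2), and it is unitarily equivalent to $A$. Its real part is nonnegative by (4.3). Gaussian integration gives

$$e^{iW}=\langle0|U|0\rangle\exp\left[-\tfrac12\operatorname{Tr}\ln(1+A)\right],\tag{4.4}$$

with the principal logarithm. To justify this in infinite dimensions, first set $n=0$ outside finitely many modes. Both the state and $A$ converge in trace norm as the modes are restored.

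Since $(1+A)^*(1+A)=1+B^*B$, taking the modulus proves (4.2).

It follows that $\Gamma$ is finite. It is also nondecreasing in the temperature, because lowering $n$ multiplies $B$ by a contraction on each side. For $\beta<\infty$ it vanishes only if $Y=1$, that is, only if $\mathcal S=1$.

For comparison with (1.1), let $p_{12}$ and $q_{12}$ be the first-order matrix elements of $p-1$ and $q$ between plane waves, and put $c_j=\coth(\beta k_j/2)$. To second order, (4.2) reads

$$4\Gamma=\frac12\sum_{\mathbf k_1,\mathbf k_2}\left[(c_1c_2-1)|p_{12}|^2+(c_1c_2+1)|q_{12}|^2\right].$$

The quantity $E^2$ of Ref. [4] has the weight $c_1c_2$ in both terms. Its divergence comes from the first term, where the subtraction of $1$ removes it.

### B. Linear terms

A smooth source replaces $U$, up to a phase, by $U\mathcal D(\xi)$, where $\mathcal D(\xi)=\exp(\xi\cdot\hat z^\dagger-\bar\xi\cdot\hat z)$. The same Gaussian integral gives

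$$\operatorname{Tr}[\rho_\beta U\mathcal D(\xi)]=e^{iW}e^{-\mathcal Q(\xi)},$$

with $\mathcal Q$ homogeneous and quadratic in $(\xi,\bar\xi)$. The left side is bounded by one, and $e^{iW}\ne0$. Scaling $\xi$ to infinity shows that $\operatorname{Re}\mathcal Q\ge0$, so

$$|\operatorname{Tr}[\rho_\beta U\mathcal D(\xi)]|\le e^{-\Gamma}.\tag{4.5}$$

Section VI of Ref. [4] states an equality here. That fails for a general source, as $U=1$ shows, but the inequality is all that decoherence requires. In particular, every lower bound on $\Gamma$ below holds for the complete action of Sec. II B.

### C. Large volumes

Take two histories with $\mathcal S\ne1$, and suppose that no allowed wave vector has $|\mathbf k|=k_c$. Repeat them periodically in a cube of side $NL$. For every $\beta<\infty$ there is a constant $c_\beta>0$ such that

$$|e^{iW}|\le\exp(-c_\beta N^3)\qquad\text{for all }N.\tag{4.6}$$

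To prove this, note that all operators in (4.2) commute with translations by $L$. Hence $\Gamma$ is a sum of nonnegative terms $\Gamma_{\boldsymbol\vartheta}$ over the $N^3$ Bloch vectors $\boldsymbol\vartheta$. If $e$ is a normalized plane wave of wave vector $\mathbf k+\boldsymbol\vartheta$, then

$$4\Gamma_{\boldsymbol\vartheta}\ge\ln\left(1+\|\bar qe\|^2+n_{\mathbf k+\boldsymbol\vartheta}\|(1-Y)(e,0)\|^2\right).$$

From $Y(e,\bar qe)=(pe,0)$ we also have

$$\|(\mathcal S-1)(e,0)\|\le\|(1-Y)(e,0)\|+2\|\bar qe\| .$$

Choose $\mathbf k$ so that the left side is positive at $\boldsymbol\vartheta=0$. For small $\boldsymbol\vartheta$ the set of retained modes is unchanged, and the field equation changes only by $\nabla\to\nabla+i\boldsymbol\vartheta$. Smooth solutions depend continuously on this parameter.

Thus $\Gamma_{\boldsymbol\vartheta}$ has a positive lower bound in a fixed neighborhood of zero. The fraction of Bloch vectors in that neighborhood is bounded below independently of $N$, which proves (4.6).

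## V. The high-temperature laws

### A. Conformally flat histories

For a function $V$ on spacetime, define its light-ray transform and the associated integral by

$$X_V(\mathbf x,\hat{\mathbf k})=\int_0^TV(t,\mathbf x+t\hat{\mathbf k})\,dt,\qquad I[V]=\int d^3x\int_{S^2}d^2\hat k\;|X_V|^{3/2}.\tag{5.1}$$

The sphere has total area $4\pi$. For any two histories with $b^{ij}=\mu\delta^{ij}$, we will prove

$$\boxed{\ \lim_{\beta\to0}\beta^{3/2}\,\Gamma=\frac{I[V-V']}{96\pi^2}\ }\tag{5.2}$$

The right side does not depend on $k_c$. For a localized difference $V-V'$, it also becomes independent of $L$ in a large enough box.

The proof starts from the fact that the Born approximation determines the small singular values of $1-Y$ at any coupling. This idea, with the resulting appearance of line integrals of the potential, is due to Birman and Yafaev in Schrödinger scattering [18]; see also Ref. [19].

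Put $J_t(z_1,z_2)=e^{-i\omega t}z_1+e^{i\omega t}z_2$, and define the self-adjoint operator

$$H[V]=\frac12\int_0^TJ_t^*\,\omega^{-1}PV(t)P\,\omega^{-1}J_t\,dt.\tag{5.3}$$

Appendix B shows that

$$M:=\omega^{-1/2}(1-Y)\,\omega^{-1/2}=iH[V-V']+(\text{order }-3).\tag{5.4}$$

It also shows that if $V$ vanishes near $0$ and $T$, then $H[V]$ is a classical pseudodifferential operator of order $-2$. Its principal symbol is diagonal, with entries $X_V(\mathbf x,\pm\hat{\mathbf k})/2k^2$.

We use the Birman-Solomyak theorem [20]. For a classical matrix pseudodifferential operator of order $-2$ on a closed three-manifold, with principal symbol $\sigma$, the singular values satisfy

$$\lim_{j\to\infty}j\,s_j^{3/2}=\frac1{3(2\pi)^3}\int d^3x\int_{|\mathbf k|=1}\operatorname{tr}|\sigma|^{3/2}.$$

Ellipticity is not required. By Ky Fan's theorem [21], adding an operator with $s_j=o(j^{-2/3})$ does not change the limit. An operator of order $-3$ has $s_j=O(j^{-1})$. Therefore

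$$\lim_{j\to\infty}j\,s_j(M)^{3/2}=\frac{I[V-V']}{24\sqrt2\,\pi^3}.\tag{5.5}$$

Rescale $j$ by $x^{3/2}$ and use dominated convergence, together with $\int_0^\infty\ln(1+t^{-4/3})\,dt=\sqrt2\,\pi$. This gives

$$\lim_{x\to\infty}x^{-3/2}\sum_j\ln\left[1+x^2s_j(M)^2\right]=\frac{I[V-V']}{24\pi^2}.\tag{5.6}$$

It remains to compare this sum at $x=1/\beta$ with $4\Gamma$. The first determinant in (4.2) is independent of $\beta$, and $A=(n\omega)^{1/2}M(n\omega)^{1/2}$.

*Upper bound.* By (4.3) and concavity of $\ln\det$,

$$\ln\det(1+B^*B)\le\ln\det(1+A^*A)+\|(1-Y)n^{1/2}\|_2^2,$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Since $n\omega\le1/\beta$, we have $s_j(A)\le s_j(M)/\beta$. Since $1-Y$ has order $-1$, the last term is at most a constant times

$$\sum_{\mathbf k}n_{\mathbf k}/k^2=O(\beta^{-1}\ln\beta^{-1}).\tag{5.7}$$

This is $o(\beta^{-3/2})$, so (5.6) gives the upper bound in (5.2).

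*Lower bound.* Equation (4.3) also gives $B^*B\ge A^*A$. Fix $\epsilon>0$, let $\Pi$ project onto $\beta\omega\le\epsilon$, and put $c_\epsilon=\epsilon/(e^\epsilon-1)$. On the range of $\Pi$ we have $n\omega\ge c_\epsilon/\beta$. Since $M$ has order $-2$, $\|M-\Pi M\Pi\|=O(\beta^2)$. Hence, uniformly in $j$,

$$s_j(A)\ge\frac{c_\epsilon}{\beta}\,s_j(\Pi M\Pi)\ge\frac{c_\epsilon}{\beta}\,s_j(M)-O(\beta).$$

The function $\ln(1+x^2)$ is Lipschitz, so the errors for $j\le\beta^{-2}$ total $O(\beta^{-1})$. The terms of (5.6) with $j>\beta^{-2}$ total $O(\beta^{-4/3})$ at $x=c_\epsilon/\beta$. It follows that

$$\liminf_{\beta\to0}\beta^{3/2}\Gamma\ge c_\epsilon^{3/2}\,\frac{I[V-V']}{96\pi^2}.$$

Letting $\epsilon\to0$ completes the proof of (5.2).

### B. Which histories are distinguished?

The spatial Fourier coefficient of $X_V$ at wave vector $\mathbf l$ is

$$\int_0^TV_{\mathbf l}(t)\,e^{it\,\mathbf l\cdot\hat{\mathbf k}}\,dt.$$

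It involves only temporal frequencies of magnitude at most $|\mathbf l|$. These are the modes singled out in Sec. VII A of Ref. [4].

The temporal Fourier transform of $V_{\mathbf l}$ is entire. For $\mathbf l\ne0$, it can vanish on this whole interval only if $V_{\mathbf l}=0$. Thus *the coefficient in (5.2) is positive unless $V-V'$ depends on time alone and has zero time integral.* When it is positive, $\mathcal S\neq1$, so (4.6) applies as well.

In the model (2.3), every nonzero history is distinguished in this way from $\Phi'=0$. To see this, suppose that $V=V(t)$. By (2.5), $\Psi=\mu^{3/2}$ solves $\Box\Psi=-3V\Psi$ with homogeneous initial data, so $\Psi=\Psi(t)$. Then

$$3\int V\,dt=\int(\ddot\Psi/\Psi)\,dt=\int(\dot\Psi/\Psi)^2\,dt,$$

which is positive unless $\Phi=0$.

### C. Histories with different light cones

For general coefficients, light rays follow the Hamiltonian $(b^{ij}k_ik_j/\mu)^{1/2}$. Let $\kappa$ be the map on initial data $(\mathbf x,\mathbf k)$ obtained by following a ray to $T$ in the first history and back in the second. It commutes with positive rescalings of $\mathbf k$.

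Let $\theta$ be the fraction of points $(\mathbf x,\hat{\mathbf k})$ that $\kappa$ moves. We will show that

$$\frac{\ln5}{8\pi^2}\,\theta L^3\le\liminf_{\beta\to0}\beta^3\Gamma\le\limsup_{\beta\to0}\beta^3\Gamma\le\frac{\pi^2}{45}L^3.\tag{5.8}$$

In particular, $\Gamma$ is of order $\beta^{-3}$ whenever $\kappa$ is not the identity.

Let $\mathcal U$ be the open set of initial data whose rays avoid the support of the difference between the two sets of coefficients. Every point of $\mathcal U$ is fixed by $\kappa$. If the periodic points of $\kappa$ outside $\mathcal U$ have measure zero, we will obtain

$$\boxed{\ \lim_{\beta\to0}\beta^3\,\Gamma=\frac{\pi^2}{90}\,\theta L^3\ }\tag{5.9}$$

A hypothesis of this kind, and the method of taking traces of powers, are used in the equidistribution theory of scattering phases [22].

Put $r=e^{-\beta\omega}$, with traces taken on $\mathfrak h\oplus\mathfrak h$. Summing over modes gives

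$$\beta^3\operatorname{Tr}r^m\to\frac{2L^3}{\pi^2m^3},\qquad|\operatorname{Tr}(rY)^m|\le\operatorname{Tr}r^m\le\frac{\rm const}{(m\beta)^3}.\tag{5.10}$$

The middle inequality is Hölder's. Since $\det(1+A)=\det(1-rY)/\det(1-r)$,

$$\Gamma=\frac14\ln\det(1+q^*q)+\sum_{m\ge1}\frac{\operatorname{Tr}r^m-\operatorname{Re}\operatorname{Tr}(rY)^m}{2m}.\tag{5.11}$$

With $\sum m^{-4}=\pi^4/90$, this proves the upper bound in (5.8).

For the lower bound, the singular values of $B$ dominate those of $(1-Y)r^{1/2}$, which lie in $[0,2]$. On that interval $\ln(1+x^2)\ge x^2(\ln5)/4$. Therefore

$$\Gamma\ge\frac{\ln5}{8}\left(\operatorname{Tr}r-\operatorname{Re}\operatorname{Tr}rY\right).$$

Appendix C shows that

$$\limsup_{\beta\to0}\beta^3|\operatorname{Tr}rY|\le\frac{2L^3}{\pi^2}\sqrt{1-\theta}.\tag{5.12}$$

The lower bound follows from $1-\sqrt{1-\theta}\ge\theta/2$.

Under the nonperiodicity hypothesis, the same appendix gives

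$$\beta^3\operatorname{Tr}(rY)^m\to(1-\theta)\frac{2L^3}{\pi^2m^3}\tag{5.13}$$

for each $m$. The bound (5.10) lets us take this limit term by term in (5.11), proving (5.9).

The hypothesis is easy to verify for homogeneous anisotropic metrics. There $\kappa(\mathbf x,\mathbf k)=(\mathbf x+\nabla\Theta(\mathbf k),\mathbf k)$, where $\Theta$ is the time integral of the difference between the ray Hamiltonians. This function is even, homogeneous of degree one, and analytic away from zero. If it is not identically zero, $\nabla\Theta$ is nonconstant and its level sets have measure zero. Periodic points lie in countably many such sets, so (5.9) holds with $\theta=1$.

The quantity $\pi^2L^3/90\beta^3$ is the leading logarithm of the partition function of the environment. Thus (5.9) depends on how many rays are affected, and not on how much they are deflected. This resembles the saturation of collisional decoherence at large separations [23]. It cannot appear in an exponent truncated at second order in the metric.

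## VI. Field averages with all interactions

An influence functional concerns fine-grained histories. We now compute directly the decoherence functional for a coarse graining by a field average, as proposed in Sec. VII B of Ref. [4].

### A. The coarse graining

Write the NEF metric as $(1+\lambda\varphi)\eta_{ab}$, with $\lambda^2=16\pi\ell_p^2/3$. This is the choice $\nu=2$. The complete action is

$$S=-\frac12\int d^4x\,\frac{\partial_a\varphi\,\partial^a\varphi}{1+\lambda\varphi}=-\frac12\int d^4x\,\partial_a\psi\,\partial^a\psi,\qquad\varphi=\psi+\frac\lambda4\psi^2.\tag{6.1}$$

Its cubic truncation is (2.2). We define the sum over histories using the flat measure for real $\psi$. The initial state of $\psi$ is $\rho=\rho_{\rm L}\otimes\rho_\beta$, where $\rho_{\rm L}$ is any fixed density matrix for the long modes.

We coarse grain by

$$y=\int d^4x\,w\varphi,\qquad w=\Box u,\qquad a:=-\int d^4x\,u\Box u\ne0,\tag{6.2}$$

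where $u$ is smooth, real, and zero near $0$ and $T$. It may be chosen to contain only long wavelengths. Like the weights of Ref. [4], $w$ has no component on the light cone. Since $\int w=0$, normal ordering does not change $y$.

An alternative is described by a smooth, real, compactly supported window $F(y)=\int ds\,\hat F(s)e^{isy}$. Inserting this window in the sum over histories gives

$$C_F=\int ds\,\hat F(s)\,U_s,\qquad D(F,F')=\operatorname{Tr}(C_F\,\rho\,C_{F'}^\dagger).\tag{6.3}$$

Here $U_s$ is the interaction-picture evolution for the action $S+sy$. That action has degree two in $\psi$, so no vertex of (6.1) has to be dropped. The source-free part of $U_s$ is defined up to a renormalized phase. Any prescription continuous at $s\lambda=0$, with value $1$ there, gives the same limit below.

Let $\lambda,\beta\to0$ with $\lambda/\beta\to\tau\in(0,\infty)$. This retains all powers of $\lambda/\beta$, as in Sec. V D of Ref. [4]. We will show that

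$$D(F,F')\to\int dy\,dy'\,F(y)F'(y')\,G(y,y'),$$

$$G(y,y')=\frac{e^{-i(y^2-y'^2)/2a}}{2\pi|a|}\;f\!\left(\frac{\tau(y-y')}{2a}\right).\tag{6.4}$$

In terms of the eigenvalues $h_j$ of $H[w]$,

$$f(x)=\prod_j\frac{e^{-ixh_j/2}}{(1-ixh_j)^{1/2}},\qquad\lim_{|x|\to\infty}\frac{-\ln|f(x)|}{|x|^{3/2}}=\frac{I[w]}{96\pi^2}.\tag{6.5}$$

The product converges because an operator of order $-2$ is Hilbert-Schmidt in three dimensions. The limit in (6.5) is the calculation (5.5)–(5.6) applied to $H[w]$. By Sec. V B, $I[w]>0$ whenever $u$ depends on position.

### B. Taking the limit

Shift $\psi=\chi-su$, which leaves the endpoints unchanged. Then

$$S+sy=\frac{as^2}{2}+\int d^4x\left[\frac12\chi\Box\chi+\frac{s\lambda}{4}\,w(\chi-su)^2\right].$$

For fixed $s$ this gives

$$U_s=e^{ias^2/2+iO(\lambda)}\,U^0_s\,\mathcal D(\xi_s),\qquad\|\xi_s\|=O(\lambda),$$

where $U_s^0$ is the source-free evolution with potential $V=-s\lambda w/2$. In defining $z$ for the long modes, we assign an auxiliary frequency $1$ to $\mathbf k=0$.

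First let $\rho_{\rm L}$ be the vacuum. For any $\xi=O(\lambda)$,

$$\|(\mathcal D(\xi)-1)\rho^{1/2}\|_2^2=2-2e^{-\langle\xi,(n+1/2)\xi\rangle}=O(\lambda^2/\beta)\to0.\tag{6.6}$$

The displacements can therefore be removed from $\operatorname{Tr}(U_s\rho U_{s'}^\dagger)$.

Apply (4.4) to $U=U_{s'}^{0\dagger}U_s^0$, with $n=0$ on the long modes. The expansion in Appendix B gives $\|q\|_2=O(\lambda)$ for each factor, so $\langle0|U|0\rangle\to1$. It also gives

$$A=(n\omega)^{1/2}\left[-\frac i2\lambda(s-s')H[w]+\lambda^2\mathcal R\right](n\omega)^{1/2},$$

with $\omega^{3/2}\mathcal R\,\omega^{3/2}$ uniformly bounded. The operators $(\beta n\omega)^{1/2}$ are contractions which converge strongly to $1$ on the short modes. Hence

$$A\to-\frac i2\tau(s-s')H[w]$$

in Hilbert-Schmidt norm.

The diagonal plane-wave elements of $H[w]$ vanish because $\int w=0$. By (5.7), it follows that

$$\operatorname{Tr}A=O(\lambda^2\beta^{-1}\ln\beta^{-1})\to0.$$

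Finally,

$$\operatorname{Tr}[\ln(1+A)-A]=-\int_0^1x\operatorname{Tr}\left[A^2(1+xA)^{-1}\right]dx$$

is continuous in Hilbert-Schmidt norm on the set $A+A^*\ge0$. Combining these facts yields

$$\operatorname{Tr}(U_s\rho U_{s'}^\dagger)\to e^{ia(s^2-s'^2)/2}f\!\left(\frac{\tau(s-s')}2\right).\tag{6.7}$$

If $\rho_{\rm L}$ is a coherent state with label $\xi_0$, then $U$ is replaced by

$$\mathcal D(\xi_0)^\dagger U\mathcal D(\xi_0)=e^{iO(\lambda)}\,U\mathcal D(\xi),\qquad\xi=O(\lambda),$$

because $\mathcal S=1+O(\lambda)$. By (6.6) the limit is the same. Coherent-state projectors span a dense subspace of the trace class, and the left side of (6.7) is bounded by the trace norm of $\rho_{\rm L}$. So (6.7) holds for every $\rho_{\rm L}$.

The function $f$ is the characteristic function of

$$Q=\frac12\sum_jh_j(\eta_j^2-1),$$

where the $\eta_j$ are independent standard normal variables. Dominated convergence in (6.3) now gives

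$$D(F,F')\to\mathbb E\left[c_F(\tau Q/2)\,\overline{c_{F'}(\tau Q/2)}\right],\tag{6.8}$$

where

$$c_F(x)=\int ds\,\hat F(s)\,e^{ias^2/2+isx}=\frac{e^{i\pi\operatorname{sgn}(a)/4}}{\sqrt{2\pi|a|}}\int dy\,F(y)\,e^{-i(y-x)^2/2a}.$$

The terms quadratic in $Q$ cancel between the two factors in (6.8). Taking the expectation proves (6.4).

### C. Interference between bins

Suppose that $I[w]>0$ and $0\le F,F'\le1$. Let the support of $F$ lie at least a distance $\delta$ to the left of that of $F'$. Equation (6.4) gives

$$\lim|D(F,F')|\le\frac1{2\pi|a|}\int_\delta^\infty x\left|f\!\left(\frac{\tau x}{2a}\right)\right|dx.\tag{6.9}$$

This bound is independent of the bin widths and of $\rho_{\rm L}$. By (6.5), its logarithm at large $\delta$ is asymptotic to

$$-\frac{I[w]}{96\pi^2}\left|\frac{\tau\delta}{2a}\right|^{3/2}.$$

The estimate (1.1) corresponds to decay only as $|y-y'|^{-1/2}$, for which the integral in (6.9) would diverge.

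Classical probabilities also follow from (6.8). Use windows $F(y/\tau)$ and then let $\tau\to\infty$. Rescaling $s$ shows that the corresponding $c$ tends uniformly to $F(Q/2)$, so

$$D\to\mathbb E\left[F(Q/2)F'(Q/2)\right].$$

Disjoint windows then have no interference. Since $f$ is integrable, the probabilities come from a continuous density.

The parameter $\tau$ is essentially the temperature in Planck units. This last limit is therefore a property of the model and does not describe the present graviton background.

## VII. Conclusions

For Whelan's quadratic action, the power-law estimate (1.1) can be replaced by the sharp law (5.2), which holds at finite amplitude. The exponent has no ultraviolet divergence for the histories of Sec. III. High temperature is not needed for suppression, since (4.6) holds at every nonzero temperature.

The two laws of Sec. V separate two kinds of geometric information. Differences of conformal factor give an exponent growing at most as $\beta^{-3/2}$. Differences in the scattering of light give one growing as $\beta^{-3}$. For the field averages (6.2), the exponent $3/2$ and its coefficient persist when every NEF self-interaction is included.

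Some restrictions remain. The high-temperature limits are taken at fixed smooth histories obeying our endpoint conditions. We have not evaluated the fine-grained influence functional of (2.2) with its cubic term; Sec. VI treats the interactions at the level of the coarse-grained decoherence functional. Finally, the environment is scalar even when the system is a general metric. An environment of transverse-traceless gravitons would also require a treatment of the gravitational constraints.

## Appendix A: Notation

| Symbol | Meaning |
|---|---|
| $T$, $L$, $\beta$ | duration, box size, inverse temperature |
| $\omega$, $n$, $r$ | free frequency, occupation number, $e^{-\beta\omega}$ |
| $\mathcal S$, $p$, $q$ | relative classical evolution and its blocks, Eq. (3.1) |
| $Y$, $A$, $B$ | operators in the thermal trace, Sec. IV |
| $V$, $X_V$, $I[V]$ | potential and its light-ray integrals, Eqs. (2.4), (5.1) |
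| $H[V]$, $M$ | Born operator and its exact counterpart, Eqs. (5.3), (5.4) |
| $\kappa$, $\theta$, $\mathcal U$ | relative ray map, fraction of rays moved, unaffected rays |

## Appendix B: The classical evolution

### 1. Removing the projector

Hamilton's equations for (2.1) are

$$\dot\phi=(P\mu P)^{-1}\pi,\qquad\dot\pi=P(\partial_ib^{ij}\partial_j-v)P\phi .$$

The projector $P_0=1-P$ has finite rank and is smoothing. On the range of $P$, the Schur complement formula gives

$$(P\mu P)^{-1}=P\mu^{-1}P-P\mu^{-1}P_0(P_0\mu^{-1}P_0)^{-1}P_0\mu^{-1}P .$$

So the generator, extended by zero to the long modes, differs from that of the ordinary wave equation by a smoothing operator. By Duhamel's formula and the Sobolev energy estimates, the evolutions also differ by a smoothing operator.

We may therefore ignore $P$ in statements made modulo smoothing operators. When doing so, we give the zero mode an auxiliary frequency $1$ in the definition of $z$.

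### 2. Propagation along rays

We use the standard parametrix for a strictly hyperbolic Cauchy problem [24,25]. Modulo smoothing operators, it splits the data into positive- and negative-frequency parts, and propagates each by a Fourier integral operator along the corresponding rays. The splitting at a given time depends only on the coefficients near that time.

At $t=0$ this is the splitting into $z$ and $\bar z$. At $t=T$ it is the same for both histories. Hence $q$ is smoothing, and $p$ is a Fourier integral operator of order zero associated with $\kappa$.

By (3.2), $p_0:=(p^*)^{-1}=p(1+q^{\rm tr}\bar q)^{-1}$ differs from $p$ by a smoothing operator. Therefore

$$Y=p_0\oplus p_0^{\rm tr}+\text{smoothing},\qquad\|p_0\|\le1.\tag{B1}$$

Suppose that positive-frequency data have wave front set in $\mathcal U$. Their solution in the first history is smooth on a neighborhood of the support of the difference between the coefficients. It therefore solves the second equation with a smooth source. Consequently,

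$$(p_0-1)C\ \text{ is smoothing}\tag{B2}$$

for every pseudodifferential operator $C$ with essential support in $\mathcal U$.

### 3. The conformally flat case

The change of variables $(\phi,\pi)\mapsto(\chi,\dot\chi)$ is the identity at $t=0$ and is the same for both histories at $t=T$. We can thus compute $\mathcal S$ from (2.4). Apart from the zero mode, that equation reads

$$\dot z=-i\omega z-\frac i2\,\omega^{-1/2}V\omega^{-1/2}(z+\bar z).$$

The interaction-picture generator has order $-1$. Its Dyson series converges on each Sobolev space, and the terms of second and higher degree sum to an operator of order $-2$.

Composing the forward and backward evolutions leaves $V-V'$ in the first-order term. Substitution in (4.1), using (B1), gives

$$Y=1-i\omega^{1/2}H[V-V']\,\omega^{1/2}+(\text{order }-2).\tag{B3}$$

This is (5.4).

In Sec. VI the evolution has no projector, and the potentials are $O(\lambda)$. The Dyson series and the Neumann series for $p^{-1}$ then show that, on the short modes, the remainder in (B3) is $O(\lambda^2)$ from $H^{-1}$ to $H^1$. The same series writes $q$ as a smoothing term of size $O(\lambda)$ plus an order $-2$ term of size $O(\lambda^2)$. Both are Hilbert-Schmidt.

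Finally, let $V$ vanish near $0$ and $T$. The off-diagonal blocks of $H[V]$ contain its Fourier transform at temporal frequency $\pm(k_1+k_2)$. This decays faster than any power, so those blocks are smoothing.

For the diagonal blocks we use Egorov's theorem [24]. It states that conjugation by an elliptic Fourier integral operator preserves classical pseudodifferential operators, and transports their principal symbols by its canonical transformation. In particular, $e^{\pm i\omega t}V(t)e^{\mp i\omega t}$ has principal symbol $V(t,\mathbf x\pm t\hat{\mathbf k})$. Integrating over $t$ gives the symbols stated after (5.4).

## Appendix C: The traces in Sec. V C

Write $\operatorname{tr}$ for the trace on one copy of $\mathfrak h$. By (B1) and transposition,

$$\operatorname{Tr}(rY)^m=2\operatorname{tr}(rp_0)^m+O(1)$$

for fixed $m$. Below, operators on $\mathfrak h$ are extended by zero to the long modes.

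Let $\sigma(\mathbf x,\mathbf k)$ be smooth and compactly supported away from $\mathbf k=0$, and define

$$\operatorname{Op}(\sigma)\,e^{i\mathbf k\cdot\mathbf x}=\sigma(\mathbf x,\beta\mathbf k)\,e^{i\mathbf k\cdot\mathbf x}.$$

This operator has rank $O(\beta^{-3})$, and $\beta^3\operatorname{tr}\operatorname{Op}(\sigma)\to(2\pi)^{-3}\int\sigma$.

Up to errors $O(\beta)$ in norm, products of these operators multiply their symbols, and multiplication by $r$ multiplies the symbol by $e^{-k}$. Egorov's theorem gives $p_0\operatorname{Op}(\sigma)=\operatorname{Op}(\sigma\circ\kappa^{-1})p_0+O(\beta)$. Iterating,

$$(rp_0)^m\operatorname{Op}(\sigma)=\operatorname{Op}(\sigma_m)\,p_0^m+O(\beta),\qquad\operatorname{supp}\sigma_m\subset\kappa^m(\operatorname{supp}\sigma).\tag{C1}$$

An error of norm $O(\beta)$ and rank $O(\beta^{-3})$ has trace $O(\beta^{-2})$.

*Rays that move.* Suppose that $\operatorname{supp}\sigma$ is disjoint from its image under $\kappa^m$. Choose $\tilde\sigma$ equal to one on that support and zero on its image. Cyclicity of the trace and (C1) give

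$$\operatorname{tr}[(rp_0)^m\operatorname{Op}(\sigma)]=\operatorname{tr}[\operatorname{Op}(\tilde\sigma)(rp_0)^m\operatorname{Op}(\sigma)]+O(\beta^{-2})=O(\beta^{-2}).\tag{C2}$$

A finite partition of unity extends this to every $\sigma$ supported away from the fixed points of $\kappa^m$.

*Unaffected rays.* If $\operatorname{supp}\sigma\subset\mathcal U$, apply (B2) with a symbol equal to one on a conic neighborhood of that support. This gives $(p_0-1)\operatorname{Op}(\sigma)=O(\beta)$, and hence

$$\beta^3\operatorname{tr}[(rp_0)^m\operatorname{Op}(\sigma)]\to\int\frac{d^3x\,d^3k}{(2\pi)^3}\,\sigma e^{-mk}.\tag{C3}$$

*The remainder.* Since $r$ and $p_0$ are contractions, the Cauchy-Schwarz inequality bounds the remaining trace by $\|(1-\operatorname{Op}(\sigma))r^{1/2}\|_2\,\|r^{1/2}\|_2$. Evaluating these norms on plane waves gives

$$\limsup_{\beta\to0}\beta^3\left|\operatorname{tr}[(1-\operatorname{Op}(\sigma))(rp_0)^m]\right|\le\left[\frac{L^3}{\pi^2}\int\frac{d^3x\,d^3k}{(2\pi)^3}\,|1-\sigma|^2e^{-k}\right]^{1/2}.\tag{C4}$$

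For $m=1$, let $\sigma$ increase to one on the open set moved by $\kappa$. Equations (C2) and (C4) give (5.12).

Under the nonperiodicity hypothesis, $\mathcal U$ occupies the fraction $1-\theta$ of the rays. It is disjoint from the open set moved by $\kappa^m$, and together these sets have full measure. Let $\sigma$ increase to one on their union. The right side of (C4) tends to zero, and (C2) and (C3) give (5.13).

## References

[1] J. B. Hartle, "Spacetime quantum mechanics and the quantum mechanics of spacetime," arXiv:gr-qc/9304006.

[2] J. J. Halliwell, Phys. Rev. D **39**, 2912 (1989).

[3] T. Padmanabhan, Phys. Rev. D **39**, 2924 (1989).

[4] J. T. Whelan, Phys. Rev. D **57**, 768 (1998), arXiv:gr-qc/9612028.

[5] R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) **24**, 118 (1963).

[6] A. O. Barvinsky, A. Yu. Kamenshchik, C. Kiefer, and I. V. Mishakov, Nucl. Phys. B **551**, 374 (1999).

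[7] A. Campos and B. L. Hu, Phys. Rev. D **58**, 125021 (1998).

[8] B. L. Hu and E. Verdaguer, Living Rev. Relativity **11**, 3 (2008).

[9] H. Takeda and T. Tanaka, Phys. Rev. D **111**, 104080 (2025).

[10] A. H. Castro Neto, "Quantum Brownian motion of geometry," arXiv:2612.15891.

[11] E. Nelson, "Quantum decoherence during inflation from gravitational nonlinearities," arXiv:1601.03734.

[12] C. P. Burgess, R. Holman, and G. Kaplanek, "Inflationary decoherence from the gravitational floor," arXiv:2509.07769.

[13] D. Shale, Trans. Am. Math. Soc. **103**, 149 (1962).

[14] F. A. Berezin, *The Method of Second Quantization* (Academic, New York, 1966).

[15] R. Balian and E. Brézin, Nuovo Cimento B **64**, 37 (1969).

[16] I. Klich, "Full counting statistics: An elementary derivation of Levitov's formula," arXiv:cond-mat/0209642.

[17] F. Nicacio and R. N. P. Maia, "Exact work characteristic functions for time-dependent bosonic quadratic Hamiltonians," arXiv:2609.16435.

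[18] M. Sh. Birman and D. R. Yafaev, J. Sov. Math. **25**, 793 (1984).

[19] D. Bulger and A. Pushnitski, "The spectral density of the scattering matrix for high energies," arXiv:1110.3710.

[20] M. Sh. Birman and M. Z. Solomyak, Vestn. Leningr. Univ., No. 13, 13 (1977); Sib. Math. J. **20**, 1 (1979). For the form used here, see R. Ponge, "Connes' integration and Weyl's laws," arXiv:2107.01242, Theorem 6.1.

[21] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators* (AMS, Providence, 1969), Theorem II.2.3.

[22] J. Gell-Redman, A. Hassell, and S. Zelditch, J. London Math. Soc. **91**, 159 (2015).

[23] M. R. Gallis and G. N. Fleming, Phys. Rev. A **42**, 38 (1990).

[24] M. E. Taylor, *Pseudodifferential Operators* (Princeton University Press, 1981), Chaps. VIII and IX.

[25] J. J. Duistermaat, *Fourier Integral Operators* (Birkhäuser, Boston, 1996), Sec. 5.1.
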